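\documentclass{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}\def\B{{\mathcal B}}\def\A{{\mathcal A}}\def\K{{\mathcal K}}
\def\ii{{\mathbf i}}\def\jj{{\mathbf j}}\def\kk{{\mathbf k}}
\def\ba{{\mathbf a}}\def\bu{{\mathbf u}}
\def\li{{\mathcal L}_{\mathbf i}}
\def\eps{\epsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cro}{cr}

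\begin{document}
\title[Lusztig cones and regions of linearity]
{Lusztig cones of arbitrary words and regions of linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caldero, Marsh and Morier-Genoud showed that the Lusztig cone of a reduced
expression for $w_0$ is simplicial and is the set of string parameters of an
adapted algebra. We extend this realisation to every word, reduced or not, in
every symmetrisable Kac--Moody type, and we determine the reduced words whose
cone is simplicial. In finite type, we show that each Lusztig cone parametrises
exactly one region of linearity of Lusztig's reparametrisation function $R$, as
Carter and Marsh conjectured in type $A_n$. In simply laced type we describe all
the regions of $R$: they are indexed by the faces of a single cone. As an
application, we prove that in type $A_n$ the Lusztig cones give all the
simplicial regions, which answers a question of Carter and Marsh.
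\end{abstract}

\maketitle

\section{Introduction}

Let $U^-$ be the negative part of the quantised enveloping algebra of a
symmetrisable Kac--Moody algebra $\g$, with generators $F_i$, canonical basis
$\B$ and dual canonical basis $\B^*$. A word $\ii=(i_1,\ldots,i_m)$ determines a
cone $\li\subseteq\N^m$, with one inequality for each pair of consecutive
occurrences of a letter (see \S\ref{words}). Lusztig~\cite{tight} introduced it
in order to find out which monomials
$$F_\ii^{(\ba)}=F_{i_1}^{(a_1)}F_{i_2}^{(a_2)}\cdots F_{i_m}^{(a_m)}$$
belong to $\B$. The condition $\ba\in\li$ is not sufficient in general;
see~\cite{rohrich} for the history and for recent examples. The cone does,
however, have an exact meaning for the dual basis. When $\g$ has finite type and
$\ii$ is a reduced expression for the longest element $w_0$, Caldero, Marsh and
Morier-Genoud~\cite{cmm} proved that $\li$ is simplicial, and that it is the set
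of string parameters of an adapted algebra, that is, a subalgebra spanned by
pairwise multiplicative elements of $\B^*$.

Parts of this picture are known for other reduced words. The relation with
regular functions on double Bruhat cells goes back to
Zelevinsky~\cite{zelevinsky}. R\"ohrich~\cite[Proposition 3.3]{rohrich} states
the inclusion of $\li$ in the string cone. Once the frozen variables are
inverted, the quantum Chamber Ansatz of Oya~\cite{oya} and the twist
automorphism of Kimura and Oya~\cite{kimuraoya} relate monomials in the
factorisation parameters to $\B^*$. Fujita and Oya~\cite{fujitaoya},
using~\cite{qin}, identify string parameters with $g$-vectors.

Carter and Marsh proposed a second meaning for the cones. In type $A_n$, let $R$
be the piecewise-linear function relating the Lusztig parametrisations for the
two bipartite reduced expressions for $w_0$. They
conjectured~\cite[Conjecture 4.1]{cm1} that the elements of $\B$ with string in
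$\li$ form a region of linearity of $R$. They also asked~\cite[\S4]{cm2} whether
these are the only regions defined by the minimum number of inequalities. They
proved both statements for $n\le 4$. Marsh and Reineke~\cite{marshreineke}
obtained related linearity results for words adapted to quivers. To our
knowledge both problems have remained open for general $n$.

Our first result, Theorem~\ref{realisation}, removes every hypothesis on $\g$
and $\ii$ from the realisation in~\cite{cmm}, and makes it intrinsic. We show
that $\ba\in\li$ if and only if some element of $\B$ occurs in $F_\ii^{(\ba)}$
and in no other monomial on the word $\ii$. These elements are also those whose
strings, read from the left and from the right, agree. Their duals span an
adapted subalgebra of the Demazure quotient attached to $\ii$. For a reduced
expression of an element $w$, the cone is simplicial if and only if the number
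of elements covered by $w$ in the Bruhat order equals the number of distinct
letters in $\ii$ (Theorem~\ref{facets}).

We then settle both problems of Carter and Marsh. Theorem~\ref{conjecture}
proves their conjecture, in every finite type. It rests on
Theorem~\ref{regions}, which puts all the regions of $R$, in simply laced type,
in bijection with the faces of one polyhedral cone. Theorem~\ref{typeA} shows
that in type $A_n$ the regions with the minimum number of facets correspond
bijectively to the commutation classes of reduced expressions for $w_0$. This
last statement is false in type $B_2$, and we have not decided it in types $D$
and $E$.

Section 2 fixes the notation, and Section 3 treats arbitrary words. Section 4
collects known results in finite type, among them the formula for the
Sch\"utzenberger involution used in~\cite{cmm}. In Section 5 we encode the two
bipartite strings of a basis element by a socle series, and we characterise the
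series that arise by one quadratic equation. The regions of $R$ are found in
Section 6 and compared with the Lusztig cones in Section 7. Section 8 deals with
type $A_n$.

\section{Notation and preliminaries}

\subsection{}\label{words}
Let $\alpha_i$ and $\alpha_i^\vee$, $i\in I$, be the simple roots and coroots of
$\g$, and put $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. We write
$(\,,\,)$ for the invariant form, $\varpi_i$ for the fundamental weights and
$s_i$ for the simple reflections. We set $\N=\Z_{\ge0}$, and write
$\nu\le\nu'$ if $\nu'-\nu\in\sum_i\N\alpha_i$.

Let $\ii=(i_1,\ldots,i_m)$ be any word in $I$. We denote by $k^+$, resp.\ $k^-$,
the position of the next, resp.\ previous, occurrence of the letter $i_k$. The
index $k$ is \emph{exchangeable} if $k^+$ exists, and then we set
$$g_k(\ba)=-a_k-a_{k^+}-\sum_{k<l<k^+}a_{i_ki_l}a_l .$$
The \emph{Lusztig cone} is
$$\li=\{\ba\in\N^m:\ g_k(\ba)\ge0\text{ for all exchangeable }k\}.$$
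By its dimension and facets we mean those of the real cone defined by the same
inequalities.

\subsection{}
We work over $\Q(q)$, and $|u|\in\sum_i\N\alpha_i$ denotes the degree of a
homogeneous element $u$ of $U^-$. Let $\tilde e_i$, $\tilde f_i$,
$\varepsilon_i$ be the usual crystal data on $\B$. The antiautomorphism $\sigma$
fixing the $F_i$ preserves $\B$. By~\cite[14.3.2]{book}, the ideal $F_i^eU^-$ is
spanned by the $b\in\B$ with $\varepsilon_i(b)\ge e$, and
\begin{equation}\label{perfect}
F_i^{(e)}b'\in\tilde f_i^{\,e}b'+F_i^{e+1}U^-
\qquad\text{if }b'\in\B,\ \varepsilon_i(b')=0 .
\end{equation}

The \emph{string} $c_\ii(b)=(a_1,\ldots,a_m)$ of $b\in\B$ is given by
$a_k=\varepsilon_{i_k}(\tilde e_{i_{k-1}}^{a_{k-1}}\cdots\tilde e_{i_1}^{a_1}b)$.
The \emph{right string} $c'_\ii(b)$ is the string of $\sigma(b)$ for the
reversed word, written backwards. For $\ba\in\N^m$ put
$$b_\ba=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_m}^{a_m}1,\qquad
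\wt_k(\ba)=\sum_{l\le k}a_l\alpha_{i_l}.$$
Let $\B_\ii$ be the set of $b$ with $|b|=\wt_m(c_\ii(b))$. Such an element
equals $b_{c_\ii(b)}$, so $c_\ii$ is injective on $\B_\ii$. We write
$\ba\preceq\ba'$ if $\wt_k(\ba)\le\wt_k(\ba')$ for all $k$. The lexicographic
order refines $\preceq$.

\subsection{}
Let $\A$ be the graded dual of $U^-$, with the product dual to Lusztig's twisted
coproduct $r$, and let $\B^*=\{b^*\}$ be its basis dual to $\B$.
By~\cite[1.4.2]{book}, there is an integral bilinear form $\chi$ on $\Z^m$ with
$$r(F_\ii^{(\ba)})=\sum_{\ba'+\ba''=\ba}q^{\chi(\ba',\ba'')}
F_\ii^{(\ba')}\otimes F_\ii^{(\ba'')}.$$
Hence the Feigin map (see~\cite{berenstein})
$$\Psi_\ii(f)=\sum_{\ba\in\N^m}f(F_\ii^{(\ba)})\,t^\ba$$
is a homomorphism from $\A$ to the quantum polynomial algebra with product
$t^{\ba'}t^{\ba''}=q^{\chi(\ba',\ba'')}t^{\ba'+\ba''}$. The exponents occurring
in $\Psi_\ii(b^*)$ form the set $\Supp_\ii(b)$ of those $\ba$ for which $b$
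occurs in $F_\ii^{(\ba)}$.

\subsection{}\label{folding}
If the Cartan datum is symmetric, then the structure constants of $\B$ for the
product and for $r$ lie in $\N[q,q^{-1}]$~\cite[14.4.13]{book}.

In general, $I$ is the set of orbits of an admissible automorphism of a
symmetric datum, and $a_{ij}=\sum_{p'\in j}\tilde a_{pp'}$ for $p\in i$. We
\emph{unfold} a word by replacing each letter by the elements of its orbit, and
a vector by repeating its entries accordingly. There is a bijection $\eta$ from
$\B$ to the fixed points in the canonical basis of the symmetric datum, under
which $\tilde f_i$ becomes $\prod_{p\in i}\tilde f_p$ and strings
unfold~\cite[14.4.9]{book}. In the construction of~\cite[Chapters 12--14]{book},
$b$ is the simple perverse sheaf $\eta(b)$ with an equivariant structure, and a
monomial is the complex of the unfolded monomial with an equivariant structure.
So if $b$ occurs in a monomial, then $\eta(b)$ occurs in the unfolded monomial.

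\section{The Lusztig cone of an arbitrary word}

In this section $\g$ and $\ii$ are arbitrary.

\subsection{}
We first bound the support of a basis element. For reduced words this bound is
closely related to the pointedness results of~\cite{qin,fujitaoya}.

\begin{lemma}\label{dominance}
If $\ba\in\Supp_\ii(b)$, then $\ba\preceq c_\ii(b)$.
\end{lemma}
\begin{proof}
By \S\ref{folding} we may assume that the datum is symmetric. We use induction
on $m$, the case $m=0$ being empty. Put $i=i_1$, $\ii'=(i_2,\ldots,i_m)$,
$e=\varepsilon_i(b)$ and $b'=\tilde e_i^{\,e}b$. As $b'^*$ vanishes on $F_iU^-$,
we have $\Supp_\ii(b')=\{0\}\times\Supp_{\ii'}(b')$. For the same reason, the
element $f=(F_i^*)^e\,b'^*$ vanishes on $F_i^{e+1}U^-$ and is nonzero on
$F_i^{(e)}b'$. By~\eqref{perfect}, $b^*$ therefore occurs in $f$.

By positivity there is no cancellation when $\Psi_\ii(f)$ is expanded through
$\B^*$. So $t^\ba$ occurs in $\Psi_\ii(F_i^*)^e\,\Psi_\ii(b'^*)$. This gives
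$\ba=(0,\ba')+\bu$, where $\ba'\in\Supp_{\ii'}(b')$ and $\bu\in\N^m$ has
$\wt_m(\bu)=e\alpha_i$. By induction,
$\ba\preceq(e,c_{\ii'}(b'))=c_\ii(b)$.
\end{proof}

Taking $k=m$ in the definition of $\preceq$, and using~\eqref{perfect} for the
leading coefficient, we recover a known fact.

\begin{corollary}\label{leading}
If $b\notin\B_\ii$ then $\Psi_\ii(b^*)=0$. If $b\in\B_\ii$, then the
lexicographically leading term of $\Psi_\ii(b^*)$ is $t^{c_\ii(b)}$. In
particular, $\B_\ii$ indexes a basis of the Demazure quotient
$\A_\ii=\A/\ker\Psi_\ii$.
\end{corollary}

\subsection{}
The forms $g_k$ arise in two ways, from the crystal and from the Serre
relations.

\begin{lemma}\label{crystal}
If $\ba\in\li$, then $c_\ii(b_\ba)=c'_\ii(b_\ba)=\ba$.
\end{lemma}
\begin{proof}
Let $B_i=\{b_i(u):u\in\Z\}$ be the elementary crystal.
By~\cite[Theorem 2.2.1]{kashiwara}, there is a strict embedding
$\B\to\B\otimes B_{i_1}\otimes\cdots\otimes B_{i_m}$ whose last $m$ components
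record $-c'_\ii$. Write
$[\bu]=1\otimes b_{i_1}(-u_1)\otimes\cdots\otimes b_{i_m}(-u_m)$. By the tensor
product rule, $\varepsilon_i[\bu]$ is the maximum of $0$ and of the numbers
$$\tau_l=u_l+\sum_{p<l}a_{ii_p}u_p\qquad(i_l=i).$$
If this maximum is positive, then $\tilde e_i$ lowers by $1$ the first $u_l$ at
which it is attained. Note that $\tau_l-\tau_{l^+}=g_l(\bu)$.

Take $i=i_k$ and $\bu=(0,\ldots,0,u,a_{k+1},\ldots,a_m)$ with $0\le u\le a_k$.
Then $\tau_l=0$ for $l<k$, $\tau_k=u$, and $g_l(\bu)\ge0$ for $l\ge k$. So
$\varepsilon_i[\bu]=u$, and $\tilde e_i$ lowers the $k$th entry if $u>0$. It
follows that $[\ba]=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_m}^{a_m}[0]$ is the
image of $b_\ba$, and that its string is $\ba$.
\end{proof}

\begin{lemma}\label{serre}
If $\ba\in\N^m\setminus\li$, then $F_\ii^{(\ba)}$ is a linear combination of the
$F_\ii^{(\ba')}$ with $\ba'\ne\ba$.
\end{lemma}
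\begin{proof}
Suppose that $g_k(\ba)<0$, and put $i=i_k$. The map
$\delta(u)=F_iu-q^{-(\alpha_i,|u|)}uF_i$ is a twisted derivation, and the Serre
relations read $\delta^{1-a_{ij}}(F_j)=0$ for $j\ne i$. Let
$y=\prod_{k<l<k^+}F_{i_l}^{(a_l)}$. By the Leibniz rule, $\delta^p(y)=0$
whenever $p>-\sum_{k<l<k^+}a_{ii_l}a_l$, in particular for $p=a_k+a_{k^+}$. By
the $q$-binomial formula, $\delta^p(y)$ is a combination of the
$F_i^{(e)}yF_i^{(p-e)}$, $0\le e\le p$, with every coefficient nonzero.
Multiplying by the remaining factors of $F_\ii^{(\ba)}$ gives the relation.
\end{proof}

\subsection{}
We can now realise the cone.

\begin{theorem}\label{realisation}
Let $\g$ be a symmetrisable Kac--Moody algebra and $\ii$ any word. For
$\ba\in\N^m$ and $b\in\B$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\ba\in\li$ and $b=b_\ba$;
\item[(ii)] $b\in\B_\ii$ and $c_\ii(b)=c'_\ii(b)=\ba$;
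\item[(iii)] $\Psi_\ii(b^*)=t^\ba$.
\end{enumerate}
Moreover, $t^\ba$ is in the image of $\Psi_\ii$ if and only if $\ba\in\li$. The
elements $b_\ba^*$, $\ba\in\li$, form a basis of a subalgebra of $\A_\ii$, in
which
$$b_\ba^*\,b_{\ba'}^*=q^{\chi(\ba,\ba')}\,b_{\ba+\ba'}^* .$$
Thus $\li$ is the set of string parameters of an adapted subalgebra of $\A_\ii$.
\end{theorem}
\begin{proof}
By Lemma~\ref{crystal}, (i) implies (ii). Assume (ii), and let
$\ba'\in\Supp_\ii(b)$. Lemma~\ref{dominance} gives $\wt_k(\ba')\le\wt_k(\ba)$
for all $k$. Applied to $\sigma(b)$ and the reversed word, it gives
$|b|-\wt_k(\ba')\le|b|-\wt_k(\ba)$. Hence $\ba'=\ba$, and (iii) follows from
Corollary~\ref{leading}.

If $t^\ba$ is in the image of $\Psi_\ii$, then $\ba\in\li$ by
Lemma~\ref{serre}. Together with Corollary~\ref{leading}, this shows that (iii)
implies (i). The product formula holds because $\Psi_\ii$ is an injective
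homomorphism on $\A_\ii$.
\end{proof}

If $\ii$ is a reduced expression for $w_0$, then $\A_\ii=\A$, and the $b_\ba^*$
are the basis elements of the twisted adapted algebra of~\cite[\S8]{cmm}.

\begin{theorem}\label{facets}
Let $\ii$ be a reduced expression for $w$. Then $\li$ has dimension $m$. Its
facets are given by the equations $g_k=0$, for $k$ exchangeable, and $a_k=0$,
for those $k$ such that deleting $i_k$ leaves a reduced word. Hence $\li$ is
simplicial if and only if the number of elements covered by $w$ in the Bruhat
order equals the number of distinct letters in $\ii$.
\end{theorem}
\begin{proof}
Put $\beta_k^\vee=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee$ and
$v(\lambda)=(\langle\lambda,\beta_k^\vee\rangle)_k$, as in~\cite[\S6]{cmm}. Then
$s_{i_k}\cdots s_{i_1}\lambda=\lambda-\sum_{l\le k}v(\lambda)_l\alpha_{i_l}$,
from which $g_k(v(\lambda))=0$ for all exchangeable $k$. For $\rho$ regular
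dominant, all entries of $v(\rho)$ are positive. As the $g_k$ are linearly
independent, the cone has dimension $m$ and each $g_k$ defines a facet.

If deleting $i_k$ leaves a reduced word, then $\beta_k^\vee$ spans an extreme
ray of the cone generated by all the $\beta_l^\vee$; this is a result of Dyer,
see~\cite[Proposition 4.6]{dyer}. So for some real $\lambda$ the $k$th entry of
$v(\lambda)$ is zero and the others are positive. Near this point the cone is
defined by $a_k\ge0$ and the $g_l\ge0$. These forms are independent, because
$v(\rho)_k\ne0$. So $a_k=0$ defines a facet.

Conversely, a facet $a_k=0$ contains an integral point whose other entries are
positive. Delete its $k$th entry. We obtain a point $\ba'$ with positive entries
in the Lusztig cone of the shorter word $\ii'$, since the only possible new
inequality is $g_{k^-}+g_k\ge0$. Suppose that $\ii'$ is not reduced, and let $p$
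be the length of its shortest nonreduced initial segment. The span of the
monomials on a reduced word depends only on the Weyl group
element~\cite[Proposition 3.2.5]{kashiwara}, and $s_{i'_1}\cdots s_{i'_{p-1}}$
has a reduced expression ending in $i'_p$. So $F_{\ii'}^{(\ba')}$ is a
combination of monomials on $\ii'$ with $p$th exponent zero. This contradicts
Theorem~\ref{realisation}.

Finally, the admissible deletions correspond bijectively to the elements covered
by $w$, and the number of nonexchangeable indices is the number of distinct
letters.
\end{proof}

In finite type, the same numerical condition characterises the $\Q$-factorial
Schubert varieties~\cite[Theorem 5.3]{lry}. It holds for $w_0$. It fails for
$\ii=(2,1,3,2)$ in type $A_3$, where $\li$ has dimension four and five facets.

\section{Recollection on parametrisations in finite type}

From now on $\g$ is simple, of rank $n$ and Coxeter number $h$, and $N$ is the
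length of $w_0$. The symbols $\ii$ and $\kk$ denote reduced expressions for
$w_0$. We identify $b$ with $b^*$ when speaking of parameters. By
Corollary~\ref{leading}, strings add when a product of elements of $\B^*$ lies
in $\B^*$ up to a power of $q$.

\subsection{}\label{defR}
Let $n_\kk:\B\to\N^N$ be the Lusztig parametrisation, normalised so that the
first entry of $n_\kk(b)$ is $\varepsilon_{k_1}(b)$. All transition maps between
Lusztig and string parametrisations are continuous, piecewise linear and
positively homogeneous~\cite{bz}.

Write $I=I_0\sqcup I_1$, with no edge of the Dynkin diagram inside either part,
and read these subscripts modulo $2$. For $\eps\in\{0,1\}$, let $\jj_\eps$ be
the word made of $h$ blocks, the $s$th of which lists $I_{\eps+s-1}$. Both are
reduced expressions for $w_0$. Lusztig's function is
$R=n_{\jj_1}\circ n_{\jj_0}^{-1}$. It is a composite of rank two moves, whose
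formulas extend it to $\R^N$. For a real weight $\lambda$, let $\ell_\kk(\lambda)$
be the vector with $p$th entry $\langle\lambda,\alpha_{k_p}^\vee\rangle$. The
same formulas give
\begin{equation}\label{translate}
R(u+\ell_{\jj_0}(\lambda))=R(u)+\ell_{\jj_1}(\lambda).
\end{equation}

\begin{definition}
A \emph{region of linearity} of $R$ is a subset of $\R^N$ with nonempty interior
which has the form $\{u:R(u)=L(u)\}$ for a linear map $L$. It is
\emph{simplicial} if its image in $\R^N$ modulo the vectors
$\ell_{\jj_0}(\lambda)$ is a simplicial cone.
\end{definition}

\subsection{}
For $\lambda$ dominant, let $\B(\lambda)\subseteq\B$ index the canonical basis
of the simple module of highest weight $\lambda$. Each $b$ lies in $\B(\lambda)$
for all large $\lambda$. Put $\lambda^*=-w_0\lambda$. The Sch\"utzenberger
involution gives bijections $\phi_\lambda:\B(\lambda)\to\B(\lambda^*)$ with
$\phi_{\lambda^*}\phi_\lambda=\mathrm{id}$. Morier-Genoud's formula
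(\cite{mg}, see also~\cite[Corollary 5.6]{cmm}) states that
\begin{equation}\label{mg}
n_\kk(\phi_\lambda b)=\ell_\kk(\lambda)+\Sigma_\kk(c_\kk(b)),\quad
\text{where }\ \Sigma_\kk(\ba)_p=-a_p-\sum_{l>p}a_{k_pk_l}a_l .
\end{equation}
The linear map $\Sigma_\kk$ is invertible.

\subsection{}\label{minors}
Fix $\ii$. Let $D_k\in\B^*$ be the element for which $n_\ii(D_k)$ has entry $1$
at the positions $l\le k$ with $i_l=i_k$, and $0$ elsewhere. These are the
quantum flag minors, and they have the following properties.

\begin{enumerate}
\item[(M1)] (\cite{caldero}, see~\cite[\S3.4]{cmm}.) We have
$\varepsilon_j(D_k)=\delta_{j,i_k}$ and
$|D_k|=\varpi_{i_k}-s_{i_1}\cdots s_{i_k}\varpi_{i_k}$. Up to a power of $q$,
the monomial $\prod_kD_k^{m_k}$ is the element of $\B^*$ with Lusztig parameter
$\sum_km_kn_\ii(D_k)$.
\item[(M2)] (\cite{gls,kkko}.) Let $\g$ be simply laced and $k$ exchangeable.
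There is an element $D'_k\in\B^*$ such that $D'_kD_l$ lies in $\B^*$, up to a
power of $q$, for all $l\ne k$, and
$$D_kD'_k=q^{e}D_{k^+}P+q^{e'}D_{k^-}P'.$$
Here $P$ and $P'$ are monomials in the $D_l$ with $i_l$ adjacent to $i_k$, and
$D_{k^-}=1$ if $k^-$ does not exist.
\end{enumerate}

The next lemma restates the main theorem of~\cite{cmm}.

\begin{lemma}\label{twist}
For $b\in\B(\lambda)$, the following are equivalent:
$c_\ii(\phi_\lambda b)\in\li$;
$n_\ii(b)_k\ge n_\ii(b)_{k^+}$ for all exchangeable $k$;
and $b^*$ is a monomial in the $D_k$, up to a power of $q$.
\end{lemma}
\begin{proof}
Put $\ba=c_\ii(\phi_\lambda b)$. By~\eqref{mg},
$n_\ii(b)=\ell_\ii(\lambda^*)+\Sigma_\ii(\ba)$, so
$n_\ii(b)_k-n_\ii(b)_{k^+}=g_k(\ba)$. Now use (M1).
\end{proof}

\section{Socle series and the string parametrisation}

In Sections 5 and 6, $\g$ is simply laced.

\subsection{}
Let $E$ be the space of real functions $x(i,s)$, with $i\in I$ and
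$1\le s\le h-1$, extended by zero to other values of $s$. Its dimension is
$n(h-1)=2N-n$. Let $E_\eps$ consist of the functions supported on the pairs with
$i\in I_{\eps+s-1}$, and write $x=x^0+x^1$ according to $E=E_0\oplus E_1$. Put
$$(\partial x)(i,s)=\sum_{j\text{ adjacent to }i}x(j,s)-x(i,s-1)-x(i,s+1)
\qquad(1\le s\le h-1),$$
$$(x\,|\,y)=\sum_{i,s}(\partial x)(i,s)\,y(i,s).$$
This form is symmetric and vanishes on $E_0$ and on $E_1$. We have
\begin{equation}\label{quadratic}
(x^0|\,x^1)=\sum_s\Big(\sum_{\text{edges }\{i,j\}}x(i,s)x(j,s)
-\sum_ix(i,s)x(i,s+1)\Big).
\end{equation}

Let $\Lambda$ be the complex preprojective algebra of the Dynkin diagram, and
let $H_j$ be the injective hull of the simple module at $j$. For a finite
dimensional $\Lambda$-module $M$, set
$$x(M)(i,s)=\dim(\soc^sM/\soc^{s-1}M)_i ,\qquad z_j=x(H_j).$$
The Hilbert series of $\Lambda$~\cite{mov} shows that $\Lambda$ has Loewy length
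$h-1$, so that $x(M)\in E$, and that $\partial z_j=0$. The dimension vector of
$H_j$ is $\varpi_j+\varpi_j^*$. A solution of $\partial x=0$ is determined by
its values at $s=1$. So the radical of the form is $Z=Z_0\oplus Z_1$, where
$Z_\eps$ has basis $\{z_j:j\in I_\eps\}$. Thus $E_0/Z_0$ and $E_1/Z_1$ are dual
spaces, of dimension $N-n$.

\begin{lemma}\label{semigroup}
The set of all vectors $x(M)$ is $\K_0+\K_1$, where $\K_\eps\subseteq E_\eps$ is
the semigroup generated by the $x(M)$ with $M$ a graded submodule of some $H_j$,
$j\in I_\eps$.
\end{lemma}
\begin{proof}
The function $x$ is additive on direct sums, so every element of $\K_0+\K_1$
occurs. Conversely, let $\gr M$ be the graded module associated with the socle
series of $M$. Its socle is its part of degree $1$, and $x(\gr M)=x(M)$. An
arrow changes both the part containing $i$ and the parity of $s$. So
$\gr M=M^0\oplus M^1$, with $x(M^\eps)\in E_\eps$. Now $M^\eps$ is a graded
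submodule of a direct sum of modules $H_j$, $j\in I_\eps$. Intersecting it with
the partial sums gives a filtration whose quotients are graded submodules of the
$H_j$.
\end{proof}

\subsection{}
The variety $\Lambda_\nu$ of modules of dimension vector $\nu$ is the zero fibre
of the moment map $\mu$ on the space $\mathbf E$ of representations of the
double quiver. It has pure dimension
$\frac12\dim\mathbf E$~\cite[Theorem 12.3]{lusztig91}.
By~\cite[Theorem 5.3.2]{ks}, and duality, its components are indexed by the
$b\in\B$ with $|b|=\nu$, as follows. If $M$ is general in the component of $b$,
then $\dim(\soc M)_i=\varepsilon_i(b)$, and $M/(\soc M)_i$ is general in the
component of $\tilde e_i^{\,\varepsilon_i(b)}b$. For such an $M$ we put
$x(b)=x(M)$.

Define $\pi_\eps:E\to\R^N$ by letting the entry of $\pi_\eps(x)$ at the letter
$i$ in the $s$th block of $\jj_\eps$ be $x(i,s)+x(i,s-1)$. The pair
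$(\pi_0,\pi_1)$ is injective on $E$.

\begin{lemma}\label{strings}
For $b\in\B$ we have $c_{\jj_\eps}(b)=\pi_\eps(x(b))$.
\end{lemma}
\begin{proof}
Let $M$ be general in the component of $b$. Put $M(0)=0$, and let
$M(s)/M(s-1)$ be the part of the socle of $M/M(s-1)$ supported on
$I_{\eps+s-1}$. Its dimension vector is the $s$th block of the string. For
$i\in I_{\eps+s-1}$, the space $M(s)_i$ consists of the vectors which all arrows
send into $M(s-1)$. By induction, $M(s)_i$ is $(\soc^sM)_i$ for
$i\in I_{\eps+s-1}$, and $(\soc^{s-1}M)_i$ for the other $i$. The lemma follows.
\end{proof}

\subsection{}
We next determine the vectors $x(b)$. Stratifying module varieties by socle or
radical layers is a standard method, see~\cite{hz}. The tangent space argument
below is modelled on the one for Nakajima's quiver varieties~\cite{nakajima}.

\begin{proposition}\label{equation}
We have $(x^0|\,x^1)\ge0$ for all $x\in\K_0+\K_1$. The map $b\mapsto x(b)$ is a
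bijection from $\B$ onto the set of $x\in\K_0+\K_1$ with $(x^0|\,x^1)=0$.
\end{proposition}
\begin{proof}
The map is injective by Lemma~\ref{strings}. Let $x\in\K_0+\K_1$. By
Lemma~\ref{semigroup}, the locally closed set of modules $M\in\Lambda_\nu$ with
$x(M)=x$ is nonempty for the appropriate $\nu$. It suffices to show that it has
dimension $\frac12\dim\mathbf E-(x^0|\,x^1)$.

Choose spaces $V_i^s$ of dimension $x(i,s)$, and put $V_i=\bigoplus_sV_i^s$ and
$\mathfrak a=\bigoplus_i\operatorname{End}V_i$. Let $\mathbf E_d$ and
$\mathfrak a_d$ be the parts of $\mathbf E$ and $\mathfrak a$ which raise $s$ by
$d$. Let $Y$ be the set of modules whose socle series is the flag $(V^{\le s})$.
It is the zero fibre of
$$\mu:\mathbf E_{\le-1}\longrightarrow\mathfrak a_{\le-2},$$
restricted to the open set of $X$ whose component $X_{-1}$ has no common kernel
in $V^s$ for $s\ge2$.

We claim that the differential of this map is surjective at each $X\in Y$. It is
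enough to check this on the associated graded maps
$d\mu_{X_{-1}}:\mathbf E_{1-d}\to\mathfrak a_{-d}$, for $d\ge2$. Under the trace
pairings, the transpose of such a map is $\xi\mapsto[\xi,X_{-1}]$, for
$\xi\in\mathfrak a_d$. An element of its kernel is an endomorphism of degree $d$
of the graded module $(V,X_{-1})$. The image of this endomorphism is a submodule
meeting the socle $V^1$ trivially, so it is zero. This proves the claim.

Hence $\dim Y=\dim\mathbf E_{\le-1}-\dim\mathfrak a_{\le-2}$. Our set of modules
is a bundle with fibre $Y$ over a variety of flags of dimension
$\dim\mathfrak a_{\le-1}$. So its dimension is
$$\dim\mathbf E_{\le-1}+\dim\mathfrak a_{-1}
=\tfrac12\dim\mathbf E-\big(\tfrac12\dim\mathbf E_0-\dim\mathfrak a_{-1}\big).$$
The term in brackets is~\eqref{quadratic}.
\end{proof}

\section{The regions of linearity of Lusztig's function}

\subsection{}
Let $K_\eps=\R_{\ge0}\K_\eps+Z_\eps$. It is a rational polyhedral cone in
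$E_\eps$, and $(K_0|\,K_1)\ge0$. For a face $F$ of $K_0$, put
$F^\diamond=K_1\cap F^\perp$. Let
$$\Gamma=\{y\in K_0+K_1:\ (y^0|\,y^1)=0\}=\bigcup_F\,(F+F^\diamond),
\qquad p_\eps=\Sigma_{\jj_\eps}\circ\pi_\eps .$$

Let $k$ be the last occurrence of $j$ in $\ii$. By (M1), a general module for
$D_k$ embeds in $H_j$ and has the same dimension, so $x(D_k)=z_j$.
By~\eqref{mg}, $D_k=\phi_{\varpi_j}(1)$. So $\phi_{\varpi_j^*}(D_k)=1$,
and~\eqref{mg} gives $p_\eps(z_j)=-\ell_{\jj_\eps}(\varpi_j^*)$. Putting
$z(\lambda)=\sum_j\langle\lambda^*,\alpha_j^\vee\rangle z_j$, we obtain
\begin{equation}\label{pformula}
p_\eps(z(\lambda))=-\ell_{\jj_\eps}(\lambda),\qquad
n_{\jj_\eps}(\phi_\lambda b)=p_\eps\big(x(b)-z(\lambda)\big)
\quad(b\in\B(\lambda)).
\end{equation}

\begin{proposition}\label{graph}
The map $p_0:\Gamma\to\R^N$ is a homeomorphism, and $R\circ p_0=p_1$ on
$\Gamma$.
\end{proposition}
\begin{proof}
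By~\eqref{pformula} and~\eqref{translate}, $R\circ p_0=p_1$ on $x(\B)+Z$. By
Proposition~\ref{equation}, each rational point of $\Gamma$ has a positive
multiple in this set. Rational points are dense in $\Gamma$, so the identity
holds on $\Gamma$.

The set $p_0(\Gamma)$ is a finite union of polyhedral cones.
By~\eqref{pformula}, it contains $\N^N$ and is stable under translation by the
$\ell_{\jj_0}(\lambda)$, which include all multiples of $(1,\ldots,1)$. So it is
$\R^N$. Thus the injective linear map $(p_0,p_1)$ identifies $\Gamma$ with the
graph of the continuous map $R$.
\end{proof}

\subsection{}
We deduce the description of the regions.

\begin{theorem}\label{regions}
Let $\g$ be simply laced. Then $K_1=\{y\in E_1:(K_0|\,y)\ge0\}$. The map
$$F\longmapsto X_F=p_0(F+F^\diamond)$$
is a bijection from the set of faces of $K_0$ onto the set of regions of
linearity of $R$. The region $X_F$ is a convex polyhedral cone, linearly
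isomorphic to $F\times F^\diamond$.
\end{theorem}
\begin{proof}
Let $K_1'\supseteq K_1$ be the dual cone of $K_0$ in $E_1$, and define
$\Gamma'\supseteq\Gamma$ using $K_1'$ in place of $K_1$. Identify $E_1/Z_1$ with
$E_0/Z_0$ by means of a Euclidean structure. Then $y\mapsto y^0-y^1$ is a
homeomorphism from $\Gamma'/Z$ onto $E_0/Z_0\cong\R^{N-n}$; its inverse is given
by nearest point projection onto $K_0/Z_0$. By Proposition~\ref{graph}, the
closed subset $\Gamma/Z$ is also homeomorphic to $\R^{N-n}$. By invariance of
domain it is open. Hence $\Gamma=\Gamma'$, and taking $y^0=0$ gives $K_1=K_1'$.

It follows that $F^\diamond$ is the face dual to $F$, and that $F+F^\diamond$
has dimension $(N-n)+n=N$. So $p_0$ is an isomorphism from the span of
$F+F^\diamond$ onto $\R^N$. Let $L_F$ be the linear map with $L_F\circ p_0=p_1$
on this span. As $(p_0,p_1)$ is injective, a point $y\in\Gamma$ satisfies
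$R(p_0y)=L_F(p_0y)$ if and only if it lies in $\spn F+\spn F^\diamond$. Since
$F$ and $F^\diamond$ are faces, this means that $y\in F+F^\diamond$. So $X_F$ is
a region.

Distinct faces give distinct regions, because $p_0$ is injective on $\Gamma$.
Finally, the finitely many $X_F$ cover $\R^N$. So a linear map which agrees with
$R$ on a nonempty open set is one of the $L_F$.
\end{proof}

\section{Lusztig cones and regions of linearity}

\subsection{}
Suppose first that $\g$ is simply laced, and fix $\ii$. By Lemma~\ref{strings},
$x$ is additive on multiplicative elements. Distinct monomials in the $D_k$ are
distinct basis elements, so the $N$ vectors $x(D_k)$ are linearly independent.
By (M1) we have $x(D_k)(j,1)=\delta_{j,i_k}$. A nonzero element of $\K_\eps$
does not vanish at $s=1$, so $x(D_k)\in\K_\eps$ for $i_k\in I_\eps$. Put
$$F_\ii^\eps=Z_\eps+\sum_{k\text{ exchangeable},\ i_k\in I_\eps}
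\R_{\ge0}\,x(D_k).$$
The remaining vectors $x(D_k)$ are the $z_j$. By (M1) and
Proposition~\ref{equation}, $F_\ii^0$ and $F_\ii^1$ are orthogonal. The next
lemma provides the inequalities defining these cones.

\begin{lemma}\label{wall}
Let $k$ be exchangeable, with $i_k\in I_0$, and let $y=x(D'_k)$. Then
$(x(D_k)\,|\,y^1)>0$, and $(x(D_l)\,|\,y^1)=0$ for $l\ne k$.
\end{lemma}
\begin{proof}
For $l\ne k$, both $y$ and $y+x(D_l)$ lie in $\Gamma$, by (M2). This gives the
second assertion when $i_l\in I_0$, and it is trivial when $i_l\in I_1$.

Suppose that $(x(D_k)\,|\,y^1)=0$, so that $x(D_k)+y\in\Gamma$. Compare the
leading terms of the images under $\Psi_{\jj_0}$ of the two sides of the
relation in (M2). The two terms on the right are multiples of distinct basis
elements. So $\pi_0(x(D_k)+y)$ is the string of one of them. As $\pi_0$ is
injective on $\Gamma$, the vector $x(D_k)+y$ equals $x(D_{k^+}P)$ or
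$x(D_{k^-}P')$.

Since $x(P)$ and $x(P')$ lie in $E_1$, we get $y^0=x(D_{k^\pm})-x(D_k)$. This
vector is nonzero, and none of its values at $s=1$ is positive. This is
impossible, as $y^0\in\K_0$.
\end{proof}

\begin{proposition}\label{face}
The cone $F_\ii^0$ is a face of $K_0$, and $(F_\ii^0)^\diamond=F_\ii^1$.
\end{proposition}
\begin{proof}
The cones $F_\ii^0/Z_0$ and $F_\ii^1/Z_1$ are orthogonal, and their dimensions
add up to $N-n$. So an element $v$ of the face $K_0\cap(F_\ii^1)^\perp$ has the
form $\sum_{i_l\in I_0}m_l\,x(D_l)$. Pairing $v$ with the vector $y^1\in K_1$ of
Lemma~\ref{wall} gives $m_k\ge0$, for each exchangeable $k$. Hence this face is
$F_\ii^0$. Exchanging the roles of $I_0$ and $I_1$ gives
$K_1\cap(F_\ii^0)^\perp=F_\ii^1$.
\end{proof}

In particular the cones $K_\eps/Z_\eps$ are pointed, since each has a pointed
face. So every region $X_F$ has at least $N-n$ facets. Equality holds if and
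only if $X_F$ is simplicial, that is, if and only if $F/Z_0$ and
$F^\diamond/Z_1$ are both simplicial.

\subsection{}
We can now prove the conjecture of Carter and Marsh.

\begin{theorem}\label{conjecture}
Let $\g$ be any finite dimensional simple Lie algebra, and let $\ii$ be any
reduced expression for $w_0$. There is a simplicial region of linearity $X_\ii$
of $R$ such that, for all $b\in\B$,
$$c_\ii(b)\in\li\iff n_{\jj_0}(b)\in X_\ii .$$
\end{theorem}
\begin{proof}
Let $\g$ be simply laced. By Proposition~\ref{face} and Theorem~\ref{regions},
$X_\ii=p_0(F_\ii^0+F_\ii^1)$ is a simplicial region. Given $b$, let $y\in\Gamma$
be the point with $p_0(y)=n_{\jj_0}(b)$. For $\lambda$ large we may write
$b=\phi_\lambda(d)$, and then $x(d)=y+z(\lambda)$ by~\eqref{pformula}.

If $c_\ii(b)\in\li$, then $d^*$ is a monomial in the $D_k$ by
Lemma~\ref{twist}, so $y\in F_\ii^0+F_\ii^1$. Conversely, let
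$y\in F_\ii^0+F_\ii^1$. For $\lambda$ large enough, $x(d)$ is a nonnegative
rational combination of the $x(D_k)$. So $e\,x(d)=x(d')$ for some integer $e>0$
and some monomial $d'^*$ in the $D_k$. Then $c_{\jj_0}(d')=e\,c_{\jj_0}(d)$,
whence $n_\ii(d')=e\,n_\ii(d)$ by homogeneity. Lemma~\ref{twist} now gives
$c_\ii(b)\in\li$.

For the other types we use \S\ref{folding}, with a symmetric datum of finite
type. The words $\jj_\eps$ unfold to bipartite words, and $\eta$ unfolds Lusztig
parameters as well as strings~\cite{lusztig11}. So $R$ is the restriction of the
simply laced function $\tilde R$ to the subspace fixed by the diagram
automorphism. A vector lies in $\li$ if and only if its unfolding lies in the
Lusztig cone of the unfolded word $\tilde\ii$.

The automorphism changes $\tilde\ii$ only by commutations, so it preserves the
region $X_{\tilde\ii}$. It therefore commutes with the linear map defining this
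region, and it fixes an interior point. Hence the set $X_\ii$ of fixed points of
$X_{\tilde\ii}$ is a region of linearity of $R$ with the required property. It
is simplicial because the automorphism permutes the rays of a simplicial cone.
\end{proof}

\section{The simplicial regions in type $A_n$}

In this section $\g$ has type $A_n$, and $m=n+1$. We write $[p,p']$ for
intervals of integers. A \emph{set} is a nonempty proper subset of $[1,m]$, and
its \emph{parity} is that of its cardinality. The initial and final intervals
are called \emph{frozen}.

\subsection{}
A set $S$ of size $j$ is represented by the lattice path
$$u_S(i)=|S\,\triangle\,[1,i]|\qquad(0\le i\le m).$$
It goes from height $j$ to height $m-j$, and its $i$th step is down if $i\in S$
and up otherwise. We order the sets of size $j$ by comparing their paths. The
lowest path is that of $[1,j]$, and the highest is that of the final interval.

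The module $H_j$ has one basis vector for each cell of the rectangle bounded by
these two paths, and its graded submodules are given by the paths in the
rectangle. So the generators in Lemma~\ref{semigroup} are the vectors $x_S$,
where $x_S(i,s)=1$ if
$$|i-j|<s<u_S(i)\quad\text{and}\quad s\not\equiv i-j\pmod 2,$$
and $x_S(i,s)=0$ otherwise. The frozen sets give $0$ and $z_j$. Comparing
degrees, we see that $x(D_k)=x_S$ for the \emph{chamber set}
$S=s_{i_1}\cdots s_{i_k}[1,i_k]$.

Directly from the definition, $\partial x_S$ takes the value $1$ at the valleys
of $u_S$, the value $-1$ at its peaks, and $0$ elsewhere. (The single turning
point of a frozen path has $s=0$ or $s=m$, and is not recorded.) If $S$ and $T$
have opposite parities, then $u_S-u_T$ is always odd and has opposite signs at
$0$ and $m$. Let $\cro(S,T)$ be its number of sign changes.

\begin{lemma}\label{crossing}
If $S$ and $T$ have opposite parities, then
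$(x_S|\,x_T)=\frac12(\cro(S,T)-1)$.
\end{lemma}
\begin{proof}
Let $\kappa(T)$ be the number of valleys minus the number of peaks of $u_S$
lying below $u_T$. Then $(x_S|\,x_T)=\kappa(T)-\kappa(T_0)$, where
$T_0=[1,|T|]$. Consider the maximal intervals on which $u_S<u_T$. Exactly one of
them contains $0$ or $m$, and its contribution to $\kappa(T)$ depends only on
$S$ and $|T|$. Each of the other $\frac12(\cro(S,T)-1)$ intervals is entered by
a down step of $u_S$ and left by an up step, so it contributes $1$. Finally,
$u_S-u_{T_0}$ weakly increases and then weakly decreases, so $\cro(S,T_0)=1$.
\end{proof}

\subsection{}
Fix a simplicial region $X_F$. Call $S$ \emph{tight} if
$x_S\in F\cup F^\diamond$. Frozen sets are tight. By Theorem~\ref{regions} and
Lemma~\ref{crossing}, a set is tight if and only if it crosses each tight set of
the opposite parity exactly once.

\begin{lemma}\label{meet}
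Let $S\ne S'$ be tight sets of the same parity.
\begin{enumerate}
\item[(a)] If $|S|=|S'|$, then the points at which $u_S\ne u_{S'}$ form an
interval. In particular, the tight sets of a given size form a chain.
\item[(b)] If $|S|>|S'|$, then $u_S-u_{S'}$ is first positive, then zero, then
negative.
\end{enumerate}
\end{lemma}
\begin{proof}
Each nonfrozen set $T$ is the chamber set of an exchangeable index for some
$\ii$. So $x_T$ spans an extreme ray of some $K_\eps/Z_\eps$, by
Proposition~\ref{face}. Distinct sets give distinct rays, because $\partial x_T$
records the turning points of $u_T$. As $X_F$ is simplicial, the nonzero vectors
$x_T$ with $T$ tight are therefore linearly independent.

Suppose that $u_S$ and $u_{S'}$ meet at $p<p'$. Exchanging their portions over
$[p,p']$ gives sets $U$ and $U'$ with $|U|=|S|$, $|U'|=|S'|$ and
$x_U+x_{U'}=x_S+x_{S'}$. Since $F$ and $F^\diamond$ are faces, $U$ and $U'$ are
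tight. By linear independence and the equality of sizes, $\{U,U'\}=\{S,S'\}$. So
the two paths agree either everywhere on $[p,p']$ or everywhere outside it.

In case (a), take $p=0$: paths which meet at $p'$ agree on $[0,p']$ or on
$[p',m]$. In case (b) the paths differ at $0$, so their meeting points form an
interval. Both claims follow, since $u_S-u_{S'}$ is even and changes by at most
$2$ at each step.
\end{proof}

\begin{lemma}\label{ribbon}
Let $S<S'$ be consecutive tight sets of size $j$. Then
$S'=(S\setminus\{c\})\cup\{d\}$ for some $c<d$. If $j<n$, then $S\cup S'$ is
tight.
\end{lemma}
\begin{proof}
Consider the edges of all the paths of sets of size $j$. Call a down edge
\emph{bad} if it is crossed by the path of a tight set of the opposite parity
and of size greater than $j$. Call an up edge \emph{bad} if it is crossed by
such a path of size less than $j$. These are exactly the crossings in the
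direction opposite to the one forced by the end points. So a path is tight if
and only if it has no bad edge.

Let $(i,s)$ be a vertex strictly inside the rectangle. Suppose that both edges
entering it are bad. Then there are tight sets $T$, $T'$ of the same parity,
with $|T|>j>|T'|$, such that
$$u_T(i-1)=u_{T'}(i-1)=s,\qquad u_T(i)=s+1,\qquad u_{T'}(i)=s-1.$$
This contradicts Lemma~\ref{meet}(b). If both edges leaving the vertex are bad,
we find in the same way that $u_T-u_{T'}$ is $-2$ at $i$ and $0$ at $i+1$, again
a contradiction. So from any vertex we can move forwards and backwards along
edges which are not bad until we reach a frozen path, and then follow that path.
Thus every vertex lies on a tight path.

It follows that $u_{S'}-u_S\le2$. By Lemma~\ref{meet}(a), this difference is $2$
on an interval $[c,d-1]$ and $0$ elsewhere, which is the first claim.

Let $U=S\cup S'$, and let $T$ be tight, of the same parity as $S$. We have
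$u_U=u_S+1$ on $[0,d-1]$ and $u_U=u_{S'}-1$ on $[c,m]$. These two intervals
overlap. The condition $u_T>u_U$ means $u_T>u_S$ on the first, and
$u_T\ge u_{S'}$ on the second. If $|T|>j$, then by Lemma~\ref{meet}(b) it
defines an initial segment of each interval, and hence of $[0,m]$. If $|T|<j$,
it likewise defines a final segment.

Now let $|T|=j$, and use Lemma~\ref{meet}(a). If $T\le S$, the condition never
holds on the first interval, and it defines a final segment of the second,
because $u_T\ne u_{S'}$ at $c$. If $T\ge S'$, it always holds on the second
interval, and it defines a final segment of the first, because $u_T\ne u_S$ at
$d-1$. In every case $\cro(U,T)=1$, so $U$ is tight.
\end{proof}

\begin{lemma}\label{sweep}
Let $w\ne w_0$ be a permutation such that all the sets $S_j=w[1,j]$,
$1\le j\le n$, are tight. Then there is a $j$ such that $w(j)<w(j+1)$ and
$ws_j[1,j]$ is tight.
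\end{lemma}
\begin{proof}
Let $J$ be the nonempty set of those $j$ for which $S_j$ is not a final
interval. For $j\in J$, let $S'_j=(S_j\setminus\{c_j\})\cup\{d_j\}$ be the next
tight set above $S_j$. If $w(j)<c_j$, then $S'_j$ crosses $S_{j-1}$ three times,
at the steps $w(j)<c_j<d_j$. If $w(j+1)>d_j$, then $S'_j$ crosses $S_{j+1}$ three
times, at the steps $c_j<d_j<w(j+1)$. Hence
\begin{equation}\label{bounds}
c_j\le w(j),\qquad w(j+1)\le d_j .
\end{equation}

For the smallest $j\in J$, the set $S_{j-1}$ is empty or a final interval. It
does not contain $d_j$, so it does not contain $c_j$, and $c_j=w(j)$. Now let
$j$ be the largest element of $J$ with $c_j=w(j)$, and suppose that
$w(j+1)<d_j$. Then $j<n$, and $U=S_j\cup\{d_j\}$ is tight by
Lemma~\ref{ribbon}. Its path lies above that of $S_{j+1}$ and differs from it
exactly on $[w(j+1),d_j-1]$. So $j+1\in J$ and $S'_{j+1}\le U$, which forces
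$c_{j+1}\ge w(j+1)$. By~\eqref{bounds} equality holds, contradicting the choice
of $j$. Therefore $w(j+1)=d_j>c_j=w(j)$, and $ws_j[1,j]=S'_j$.
\end{proof}

\subsection{}
This gives the answer to the question of Carter and Marsh.

\begin{theorem}\label{typeA}
In type $A_n$, the map $\ii\mapsto X_\ii$ induces a bijection from the
commutation classes of reduced expressions for $w_0$ onto the regions of
linearity of $R$ which have the minimum number $N-n$ of facets.
\end{theorem}
\begin{proof}
The region $X_\ii$ determines, and is determined by, the collection of nonfrozen
chamber sets of $\ii$, since these label the rays of the cones
$F_\ii^\eps/Z_\eps$. Two reduced expressions have the same chamber sets if and
only if they are related by commutations~\cite[Theorem 1.6]{lz}. So the map is
well defined and injective.

Let $X_F$ be a region with $N-n$ facets, that is, a simplicial region. Starting
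from the identity, Lemma~\ref{sweep} produces a reduced expression $\ii$ for
$w_0$ all of whose chamber sets are tight. Then $F_\ii^0\subseteq F$ and
$(F_\ii^0)^\diamond=F_\ii^1\subseteq F^\diamond$. Duality of faces reverses
inclusions, so $F=F_\ii^0$ and $X_F=X_\ii$.
\end{proof}

\begin{remark}
Theorem~\ref{typeA} does not extend to all finite types. In type $B_2$, with a
suitable labelling, the regions of $R$ are the common domains of linearity of
$$\min(u_1+u_2,\,u_1+u_4,\,u_3+u_4)\quad\text{and}\quad
\min(2u_1+u_2,\,2u_1+u_4,\,2u_3+u_4).$$
There are four of them, all simplicial, but only two reduced expressions. In
types $D$ and $E$, Theorem~\ref{regions} reduces the question to one about the
faces of $K_0$, which we leave open.
\end{remark}

\begin{example}
In type $A_3$, arrange the eight nonfrozen sets in the cyclic order
$$13,\quad 3,\quad 23,\quad 2,\quad 24,\quad 124,\quad 14,\quad 134 .$$
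Two of them, of opposite parities, cross once if and only if they are
neighbours. So $K_0/Z_0$ and $K_1/Z_1$ are dual cones over quadrilaterals, with
ten faces each, and $R$ has ten regions. Eight regions are simplicial and come
from three consecutive sets. For instance, $\ii=(2,3,2,1,2,3)$ gives $14$,
$134$, $13$. The other two regions come from the four even sets and from the
four odd sets, and have four facets each.

In type $A_4$ there are eleven nonfrozen sets of each parity, so $K_0$ and $K_1$
give two regions with eleven facets. These numbers agree with the computations
reported in~\cite[\S2]{cm2}.
\end{example}

\begin{thebibliography}{99}

\bibitem{berenstein} A. Berenstein, \emph{Group-like elements in quantum groups,
and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem{bz} A. Berenstein and A. Zelevinsky, \emph{Tensor product
multiplicities, canonical bases and totally positive varieties}, Invent. Math.
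\textbf{143} (2001), 77--128.

\bibitem{caldero} P. Caldero, \emph{Adapted algebras for the
Berenstein--Zelevinsky conjecture}, Transform. Groups \textbf{8} (2003), 37--50.

\bibitem{cmm} P. Caldero, B. Marsh and S. Morier-Genoud, \emph{Realisation of
Lusztig cones}, arXiv:math/0312208.

\bibitem{cm1} R. Carter and B. Marsh, \emph{Regions of linearity, Lusztig cones
and canonical basis elements for the quantized enveloping algebra of type
$A_4$}, J. Algebra \textbf{234} (2000), 545--603; arXiv:math/0008050.

\bibitem{cm2} R. Carter and B. Marsh, \emph{Canonical bases and piecewise-linear
combinatorics}, arXiv:math/0008059.

\bibitem{dyer} M. Dyer and C. Hohlweg, \emph{Small roots, low elements, and the
weak order in Coxeter groups}, Adv. Math. \textbf{301} (2016), 739--784.

\bibitem{fujitaoya} N. Fujita and H. Oya, \emph{Newton--Okounkov polytopes of
Schubert varieties arising from cluster structures}, arXiv:2002.09912.

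\bibitem{gls} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Cluster structures on
quantum coordinate rings}, Selecta Math. \textbf{19} (2013), 337--397.

\bibitem{hz} B. Huisgen-Zimmermann, \emph{Irreducible components of varieties of
representations I. The local case}, arXiv:1410.3166.

\bibitem{kkko} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal
categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018),
349--426.

\bibitem{kashiwara} M. Kashiwara, \emph{The crystal base and Littelmann's
refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{ks} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal
bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{kimuraoya} Y. Kimura and H. Oya, \emph{Twist automorphisms on quantum
unipotent cells and dual canonical bases}, Int. Math. Res. Not. (2021),
6772--6847.

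\bibitem{lz} B. Leclerc and A. Zelevinsky, \emph{Quasicommuting families of
quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2 \textbf{181}
(1998), 85--108.

\bibitem{lry} C. Li, K. Rietsch and M. Yang, \emph{An anticanonical perspective
on $G/P$ Schubert varieties}, arXiv:2506.18388.

\bibitem{lusztig91} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized
enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{book} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser,
Boston, 1993.

\bibitem{tight} G. Lusztig, \emph{Tight monomials in quantized enveloping
algebras}, Israel Math. Conf. Proc. \textbf{7} (1993), 117--132.

\bibitem{lusztig11} G. Lusztig, \emph{Piecewise linear parametrization of
canonical bases}, Pure Appl. Math. Q. \textbf{7} (2011), 783--796.

\bibitem{mov} A. Malkin, V. Ostrik and M. Vybornov, \emph{Quiver varieties and
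Lusztig's algebra}, Adv. Math. \textbf{203} (2006), 514--536.

\bibitem{marshreineke} B. Marsh and M. Reineke, \emph{Canonical basis linearity
regions arising from quiver representations}, arXiv:math/0209188.

\bibitem{mg} S. Morier-Genoud, \emph{Geometric lifting of the canonical basis
and semitoric degenerations of Richardson varieties}, Trans. Amer. Math. Soc.
\textbf{360} (2008), 215--235.

\bibitem{nakajima} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras},
Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem{oya} H. Oya, \emph{The Chamber Ansatz for quantum unipotent cells},
Transform. Groups \textbf{24} (2019), 193--217.

\bibitem{qin} F. Qin, \emph{Dual canonical bases and quantum cluster algebras},
arXiv:2003.13674.

\bibitem{rohrich} F. R\"ohrich, \emph{Dual imaginary vectors, tight monomial
cones and quantum Frobenius morphism}, arXiv:2607.06487.

\bibitem{zelevinsky} A. Zelevinsky, \emph{Connected components of real double
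Bruhat cells}, Int. Math. Res. Not. (2000), no. 21, 1131--1154.

\end{thebibliography}

\end{document}
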